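\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Minimality of the ball for higher Neumann-Poincar\'e eigenvalues in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider shape optimization for the higher eigenvalues of the Neumann-Poincar\'e operator. On a ball of $\R^n$ these eigenvalues form clusters, one for each degree $\ell$ of spherical harmonics. We prove that, for every $\ell\ge2$ and every $n$ large enough in terms of $\ell$, the ball is the unique minimizer of the eigenvalue whose index opens the $\ell$-th cluster. The competitors are all bounded Lipschitz open sets, with no assumption of symmetry, convexity, connectedness, or proximity to a ball. The case $\ell=1$ is the recently proved conjecture of Miyanishi and Suzuki.
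\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we prove sharp isoperimetric inequalities for individual higher eigenvalues of the Neumann-Poincar\'e (NP) operator. Our starting point is the work of Dalla Riva, Lamberti, Luzzini, and Musolino \cite{DLLM}, who showed that the ball is a critical shape for the sum of the eigenvalues in each of its clusters. We show that, in large dimension, the ball is a global minimizer of the first eigenvalue of the cluster.

Let us fix the setting. We take $n\ge3$ and a nonempty bounded open set $\Omega\subseteq\R^n$ with Lipschitz boundary and outer unit normal $\nu_\Omega$. If $E_n$ is the fundamental solution of $-\Delta$, the single-layer potential and the NP-operator are
\[
S_{\partial\Omega}[\psi](x):=\int_{\partial\Omega}E_n(x-y)\psi(y)\,d\sigma_y,\qquad
K^*_{\partial\Omega}[\psi](x):=-\,\mathrm{p.v.}\!\int_{\partial\Omega}\nu_\Omega(x)\cdot\nabla E_n(x-y)\psi(y)\,d\sigma_y .
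\]
The operator $K^*_{\partial\Omega}$ is self-adjoint on $H^{-1/2}(\partial\Omega)$ for the inner product $\langle S_{\partial\Omega}[\psi],\psi'\rangle$ (see \cite{Co,KPS,Mc}). We denote by
\[
\tfrac12=\lambda_0(\Omega)\ge\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots
\]
its upper min-max values: $\lambda_j(\Omega)$ is the infimum, over closed subspaces of codimension $j$, of the supremum of the Rayleigh quotient. For sets of class $C^{1,\alpha}$ the operator is compact, and the positive $\lambda_j(\Omega)$ are its positive eigenvalues, repeated according to multiplicity. These numbers are invariant under similarities, so no constraint on the volume is needed.

On a ball, the eigenvalues are $\frac{n-2}{2(2k+n-2)}$, $k\ge0$, and the multiplicity of the $k$-th one is the dimension $d_k$ of the space $H_k$ of spherical harmonics of degree $k$. For ellipsoids in $\R^3$, the $2k+1$ eigenvalues of degree $k$ add up to $1/2$, as they do for the ball (Martensen \cite{Ma}, Ritter \cite{Ri}). Miyanishi and Suzuki \cite{MS} deduced that the ball minimizes $\lambda_1$ among ellipsoids, and conjectured that it does so among general domains. Ando et al.~\cite{AKMU} proved, by Grieser's variation formula \cite{Gr}, that every cluster sum is stationary at the ball of $\R^3$, and this was extended to all $n\ge3$ in \cite{DLLM}. Recently, Colbrook and Sadeghi \cite{CS} proved in every dimension that the ball is the unique minimizer of $\lambda_1$ among $C^{1,\alpha}$ domains.

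Since every cluster sum is stationary, one may ask whether the ball minimizes the first eigenvalue of the higher clusters too. Our Theorem \ref{main} states that, for every $\ell\ge2$, there is a number $n_\ell$ such that
\begin{equation}\label{goal}
\lambda_{d_0+d_1+\dots+d_{\ell-1}}(\Omega)\ \ge\ \frac{n-2}{2(2\ell+n-2)}\qquad\text{whenever }n\ge n_\ell,
\end{equation}
with equality only for balls. For instance, $\lambda_{n+1}(\Omega)\ge\frac{n-2}{2(n+2)}$ for all $n\ge n_2$. To the best of our knowledge, no global minimizer was known for an individual eigenvalue $\lambda_j$ with $j\ge2$. We do not compute $n_\ell$, and we make no claim in low dimension, in particular for $n=3$.

Let us describe the argument. We use harmonic polynomials of degree at most $\ell$ as trial functions. Averaging over those of degree $\ell$ produces a gain of order $n^\ell D$, where $D\ge0$ measures the failure of $\Omega$ to be radial. Their interaction with the polynomials of lower degree produces a loss. We show that, for a suitable choice of the origin, the loss is at most $n^{\ell-1+o(1)}D$. This requires estimates which are uniform in $\Omega$, and which are false for general sets. We obtain them from a Poincar\'e inequality, valid for every set that performs at least as well as the ball.

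The paper has the following structure. Section \ref{sec:prel} collects the tools, and Section \ref{sec:av} contains the averaging formulas. In Section \ref{sec:poin} we prove the Poincar\'e inequality, and in Section \ref{sec:main} we prove \eqref{goal}. Section \ref{sec:comp} relates the theorem to earlier results, and Section \ref{sec:app} gives two consequences.

\section{Preliminaries on potentials and spherical harmonics}\label{sec:prel}

\paragraph{Conventions.} We fix $\ell\ge2$ and set
\[
N:=d_1+\dots+d_{\ell-1},\qquad t:=\frac{\ell}{2\ell+n-2}.
\]
Up to the end of Section \ref{sec:main}, we consider a sequence of dimensions $n\to\infty$ and of sets $\Omega=\Omega_n$ such that
\begin{equation}\label{H}
\lambda_{N+1}(\Omega)\le\tfrac12-t .
\end{equation}
We have to show that $\Omega$ is a ball for large $n$. All statements are understood for large $n$ along this sequence.

Degrees and exponents are fixed, that is, independent of $n$. The letter $C$ denotes constants which depend only on them and on $\ell$. We write $A\lesssim B$ if, for every $\delta>0$, we have $A\le n^\delta B$ for large $n$, uniformly in the functions involved. We divide the Lebesgue measure of $\R^n$ by $|\Omega|$, so that $\Omega$ has measure one. Norms and integrals refer to $\Omega$ unless otherwise indicated. The Hilbert--Schmidt and trace norms of matrices are $\|\cdot\|_\HS$ and $\|\cdot\|_{\tr}$.

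Given an origin, we write $x=r\theta$ with $\theta\in\Sp:=\Sp_{n-1}$. We also set
\[
\kappa:=\tfrac{n-2}{2},\qquad\kappa_k:=\kappa+k,\qquad c_k:=k(k+n-2),\qquad\gamma_k:=k(2k+n-2).
\]
Thus $\kappa_k^2=\kappa^2+c_k$ and $t\gamma_\ell=\ell^2$.

\paragraph{From the boundary to the volume.} Let $\cD$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla v\|_{\R^n}$. We recall Hardy's inequality $\|v/r\|_{\R^n}\le\kappa^{-1}\|\nabla v\|_{\R^n}$. For $F\in L^2(\Omega)^n$, let $U[F]\in\cD$ solve
\[
\int_{\R^n}\nabla U[F]\cdot\nabla v=\int_\Omega F\cdot\nabla v\qquad\text{for all }v\in\cD .
\]
We set $\Gamma F:=\nabla U[F]_{|\Omega}$, $\cS(F,G):=\langle\Gamma F,G\rangle$, and $\cS(F):=\cS(F,F)$. Then $0\le\Gamma\le1$, and $\cS(F)^{1/2}$ is the norm of the functional $v\mapsto\int F\cdot\nabla v$ on $\cD$. Since $F\mapsto\nabla U[F]$ has Fourier symbol $\xi\otimes\xi/|\xi|^2$, we have the classical sum rule
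\begin{equation}\label{sumrule}
\sum_{i=1}^n\cS(pe_i)=\|p\|^2\qquad\text{for all }p\in L^2(\Omega).
\end{equation}

Let $\cG:=\nabla H^1(\Omega)$. The operator $\Gamma$ vanishes on $\cG^\perp$ and is the identity on $\nabla H^1_0(\Omega)$. The map $J\psi:=\nabla S_{\partial\Omega}[\psi]_{|\Omega}$ takes $H^{-1/2}(\partial\Omega)$ onto $\cG\ominus\nabla H^1_0(\Omega)$. By Green's identity, $J^*\nabla u=\nu_\Omega\cdot\nabla u$ for harmonic $u$. Hence $JJ^*=\Gamma$ on that space, and $J^*J=\frac12-K^*_{\partial\Omega}$ by the jump formula. The dimension of $\ker J$ is the number of components of $\Omega$.

Let $E\subseteq\cG$ be the spectral subspace of $\Gamma_{|\cG}$ for $[0,t)$, and let $\tilde E:=\{w\in H^1(\Omega):\nabla w\in E\}$. By the above, \eqref{H} implies
\[
\dim E\le N,\qquad\dim\tilde E\le N+1 .
\]
In particular, the form
\[
q(F,G):=\cS(F,G)-t\langle F,G\rangle,\qquad q(F):=q(F,F),
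\]
has negative index at most $N$ on $\cG$. We denote by $\Pi$ and $\Pi_-$ the orthogonal projections onto $\cG$ and $E$, and we set $\Pi_+:=\Pi-\Pi_-$. Then
\begin{equation}\label{gap}
t\|\Pi_+F\|^2\le\cS(F).
\end{equation}
Moreover, by taking $v:=U[\Gamma^{-1}\Pi_+\nabla u]$, we can write every $u\in H^1(\Omega)$ as
\begin{equation}\label{ext}
u=v+w,\qquad v\in\cD,\quad w\in\tilde E,\qquad\|\nabla v\|^2_{\R^n}\le t^{-1}\|\nabla u\|^2,\quad\|\nabla w\|\le\|\nabla u\|.
\end{equation}

\paragraph{Spherical harmonics.} The following facts are standard (cf.~\cite[Chap.~IV]{SW}). The norm $\|\cdot\|_\Sp$ refers to the probability measure on $\Sp$. A sum $\sum_{Y\in H_k}$, or simply $\sum_Y$, runs over a real orthonormal basis. We have $d_k=(1+o(1))n^k/k!$ and, for tangent vectors $\xi$,
\begin{equation}\label{add}
\sum_YY^2=d_k,\qquad\sum_Y(\xi\cdot\nabla_\Sp Y)^2=\frac{d_kc_k}{n-1}|\xi|^2 .
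\end{equation}
The zonal function $Z_k(\theta\cdot\theta'):=\sum_YY(\theta)Y(\theta')$ is $\kappa_k/\kappa$ times the Gegenbauer polynomial $C_k^\kappa$. The coefficient of $s^{k-2i}$ in $C_k^\kappa(s)$ is $O(n^{k-i})$, so that
\begin{equation}\label{zonal}
|Z_k(s)|\le Cn^{k/2}(1+\sqrt n\,|s|)^k .
\end{equation}
For $Y\in H_k$ we set $h_Y:=r^kY$. On $\Sp$ we have
\begin{equation}\label{ladder}
\sum_i\|\partial_ih_Y\|_\Sp^2=\gamma_k\|Y\|_\Sp^2,\qquad\theta_iY=Y_i^++\frac{\partial_ih_Y}{2k+n-2},\quad Y_i^+\in H_{k+1}.
\end{equation}
By Schur's lemma, if $R_\pm$ are nonnegative quadratic forms on $H_{k\pm1}$, then
\begin{equation}\label{schur}
\sum_{Y\in H_k}\sum_iR_-(\partial_ih_Y)=\frac{\gamma_kd_k}{d_{k-1}}\tr R_-,\qquad
\sum_{Y\in H_k}\sum_iR_+(Y_i^+)\le\frac{d_k}{d_{k+1}}\tr R_+ .
\end{equation}
For a pair $b=(i,j)$ with $i<j$, we set $\rho_b:=\theta_ie_j-\theta_je_i$ and $L_b:=r\rho_b\cdot\nabla$. Then $\sum_bL_b^2=\Delta_\Sp$ and $\sum_bL_bf\,L_bg=\nabla_\Sp f\cdot\nabla_\Sp g$.

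\paragraph{Logarithmic coordinates.} We write $r=e^s$ and equip the cylinder $\cC:=\R\times\Sp$ with the measure $r^{-n}dx$. Let $A:=-\partial_s^2-\Delta_\Sp+\kappa^2$ and $\|v\|_j:=\|A^{j/2}v\|_{L^2(\cC)}$ for $j=-1,0,1$. If $u=r^{-\kappa}v$, then $\|\nabla u\|_{\R^n}=\|v\|_1$. To $p\in L^2(\Omega)$, extended by zero, we associate $f:=r^{n/2}p$, so that $\|f\|_0=\|p\|$. For $Y\in H_k$ we define the field
\[
F_Y:=p\,\nabla h_Y(\theta)=p\,(kY\theta+\nabla_\Sp Y).
\]
Note that $\sum_Y\|F_Y\|^2=\gamma_kd_k\|p\|^2$, and that $F_Y=\nabla h_Y$ when $p=r^{k-1}$. We have
\begin{equation}\label{pair}
\int_\Omega F_Y\cdot\nabla u=\int_\cC f\,\bigl(kY(\partial_sv-\kappa v)+\nabla_\Sp Y\cdot\nabla_\Sp v\bigr).
\end{equation}
An integration by parts gives $U[F_Y]=r^{-\kappa}A^{-1}\sigma_Y$ and $\cS(F_Y)=\|\sigma_Y\|_{-1}^2$, where
\begin{equation}\label{source}
\sigma_Y:=kY(\kappa_k-\partial_s)f-\nabla_\Sp f\cdot\nabla_\Sp Y .
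\end{equation}
Finally, the \emph{angular defect} of $f\in L^2(\cC)$ is
\[
D[f]:=\sum_b\|L_bf\|_{-1}^2=\langle-\Delta_\Sp A^{-1}f,f\rangle\le\|f\|_0^2 .
\]
For $f=r^{n/2}p$ we have $\int p\rho_b\cdot\nabla u=\int_\cC fL_bv$. Using also $|\xi\wedge z|^2=|\xi|^2|z|^2-|\xi\cdot z|^2$ on the Fourier side, we find
\begin{equation}\label{Dform}
D[f]=\sum_b\cS(p\rho_b)=\|p\|^2-\cS(p\theta).
\end{equation}

\paragraph{Elementary inequalities.} If $\xi_\alpha,\zeta_\beta$ are vectors of a Hilbert space and $\Pi'$ is an orthogonal projection of rank at most $m$, then
\begin{equation}\label{linalg}
\sum_\alpha\|\Pi'\xi_\alpha\|^2\le\sqrt m\,\bigl\|(\langle\xi_\alpha,\xi_\beta\rangle)\bigr\|_\HS,\qquad
\bigl\|(\langle\xi_\alpha,\zeta_\beta\rangle)\bigr\|^2_{\tr}\le\sum_\alpha\|\xi_\alpha\|^2\sum_\beta\|\zeta_\beta\|^2 .
\end{equation}
Indeed, the first sum is at most the sum of the $m$ largest eigenvalues of the Gram matrix. Next, if a probability measure satisfies $\Var g\le\E(\omega^2|\nabla g|^2)$ for all $g$ and some weight $\omega$, then
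\begin{equation}\label{Lp}
\|g-\E g\|_{L^\beta}\le C\|\omega\nabla g\|_{L^\beta}\qquad\text{for }\beta=2,4,8,\dots
\end{equation}
This follows by induction, applying the hypothesis to $|g-\E g|^{\beta/2}$ (cf.~Aida and Stroock \cite{AS}).

\section{Averages over spherical harmonics}\label{sec:av}

The first lemma extends \eqref{sumrule} to higher degrees. For $k\ge2$ it provides the gain mentioned in the introduction.

\begin{lemma}\label{lem:av}
Let $k\ge1$ and $f\in L^2(\cC)$, and define $\sigma_Y$ by \eqref{source}. Then
\[
\sum_{Y\in H_k}\|\sigma_Y\|_{-1}^2=d_k\Bigl(k^2\|f\|_0^2-\bigl(k(k-1)+O(n^{-1})\bigr)D[f]\Bigr),\qquad
\sum_{Y\in H_k}\|\nabla_\Sp f\cdot\nabla_\Sp Y\|_{-1}^2\le Cd_kD[f].
\]
\end{lemma}
\begin{proof}
All the quadratic forms in the statement are invariant under rotations and under translations in $s$. It therefore suffices to compare their multipliers on $e^{i\tau s}g$, with $g\in H_j$ and $\|g\|_\Sp=1$. Set $B:=\tau^2+\kappa_k^2+c_j$. The multiplier of $D$ is $(1+O(n^{-1}))c_j/B$.

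Let $(gY)_m$ be the component of $gY$ in $H_m$. The numbers $d_k^{-1}\sum_Y\|(gY)_m\|^2_\Sp$ define a probability on the integers $m$ with $|m-j|\le k$. We consider the random variable $X:=c_m-c_j-c_k$, for which $|X|\le C(j+n)\le C\sqrt B$. The component of $\nabla_\Sp g\cdot\nabla_\Sp Y$ in $H_m$ is $-\frac12X(gY)_m$. Thus \eqref{add} gives
\[
\E X=0,\qquad\tfrac14\E X^2=\frac{c_kc_j}{n-1}.
\]
The multiplier of the second sum is $d_k\E\frac{X^2/4}{B+X}\le Cd_kc_j/B$. That of the first sum is $d_k$ times
\[
\E\,\frac{k^2\tau^2+(k\kappa_k+X/2)^2}{B+X}=k^2-\E\,\frac{T}{B+X},\qquad T:=k^2c_j-k\kappa X-\tfrac14X^2 .
\]
Now $\E T=k(k-1)\frac{n-2}{n-1}c_j$. Replacing $B+X$ by $B$ in the last denominator causes an error of at most $2\E|TX|/B^2\le Cc_jB^{-3/2}\le Cc_j/(nB)$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $(\sqrt{d_m}\,y_\alpha)_\alpha$ be an orthonormal basis of $H_m$. For $v_\alpha\in\cD$ and $F\in L^2(\Omega)^n$,
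\[
\Bigl\|\nabla\sum_\alpha y_\alpha v_\alpha\Bigr\|_{\R^n}^2\le\Bigl(1+\frac Cn\Bigr)\sum_\alpha\|\nabla v_\alpha\|^2_{\R^n},\qquad
\Bigl(\sum_\alpha\cS(y_\alpha F)\Bigr)^{1/2}\le\cS(F)^{1/2}+\frac Cn\|F\| .
\]
\end{lemma}
\begin{proof}
By \eqref{add}, $\sum y_\alpha^2=1$ and $|\sum v_\alpha\nabla y_\alpha|^2\le Cr^{-2}\sum v_\alpha^2$. Hardy's inequality gives the first estimate. The second follows by duality from $\sum y_\alpha F\cdot\nabla v_\alpha=F\cdot\nabla\sum y_\alpha v_\alpha-F\cdot\sum v_\alpha\nabla y_\alpha$.
\end{proof}

For $m=1$ we may take $y_i=\theta_i$. We now turn to Gram matrices. We say that $p\in L^2(\Omega)$ is \emph{spread} if $\|p\|=1$ and $\int p^2|\theta\cdot e|^\beta\lesssim n^{-\beta/2}$ for every fixed $\beta\ge1$, uniformly in $e\in\Sp$. We denote by $G_k$ and $G_k'$ the Gram matrices of $(pY)_{Y\in H_k}$ and $(F_Y)_{Y\in H_k}$, and we set $\cL G_k:=(\int p^2\Delta_\Sp(YY'))_{Y,Y'}$.

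\begin{lemma}\label{lem:gram}
If $p$ is spread, then $\|G'_k\|_\HS+\|\cL G_k\|_\HS\lesssim n^{1+k/2}$. Moreover,
\[
\|G_k'-\gamma_kI\|_{\tr}\le Cn\|G_k-I\|_{\tr},\qquad\|G_k-I\|_{\tr}\le Cn^{-1}\|\cL G_k\|_{\tr}.
\]
\end{lemma}
\begin{proof}
Let $T_b$ be the skew-symmetric matrix of $L_b$ on $H_k$, so that $\sum_bT_bT_b^\intercal=c_kI$. Then $\cL$ is the linear map $M\mapsto-2c_kM+2\sum_bT_bMT_b^\intercal$. It annihilates $I$, and its norm is at most $4c_k$ for both $\|\cdot\|_\HS$ and $\|\cdot\|_{\tr}$. We also have $G'_k=\gamma_kG_k+\frac12\cL G_k$. By \eqref{zonal},
\[
\|G_k\|^2_\HS=\iint Z_k(\theta\cdot\theta')^2p(x)^2p(x')^2\lesssim n^k ,
\]
and the first two assertions follow.

Expanding $YY'$ in spherical harmonics, we see that $G_k-I$ is a sum of eigenvectors of $\cL$ with eigenvalues $-c_2,-c_4,\dots,-c_{2k}$. Hence $\prod_{j=1}^k(1+\cL/c_{2j})G_k=I$. Expanding the product, we obtain the last assertion.
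\end{proof}

\section{A Poincar\'e inequality}\label{sec:poin}

In this section we show that \eqref{H} prevents $\Omega$ from having two weakly connected parts. The reason is that each part would contribute almost $N$ dimensions to $E$.

\subsection{Lumps}

Let $\eta\in(0,1/10]$ be a constant, to be chosen in terms of $\ell$. Until it is chosen, the constants $C$ do not depend on $\eta$. For a measurable set $V\subseteq\Omega$, let $\Lambda(V)$ be the minimum of $\|\nabla p\|^2$ over the functions $p\in H^1(\Omega)$ with $\|p\|=1$ that vanish a.e.~outside $V$ (with $\Lambda(V):=\infty$ if there are none). We call $V$ an \emph{$\eta$-lump} if it has positive measure and $(\diam V)^2\Lambda(V)\le\eta n$. If $p$ is a minimizer and $g$ is Lipschitz, then testing the Euler--Lagrange equation with $g^2p$ gives
\begin{equation}\label{ims}
\|\nabla(gp)\|^2=\Lambda(V)\|gp\|^2+\|p\nabla g\|^2 .
\end{equation}

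\begin{lemma}\label{lem:lump}
If $V_0$ is an $\eta$-lump, then there are an origin and a spread function $p\in H^1(\Omega)$, vanishing outside $V_0$, such that $\|r\nabla p\|^2\le2\eta n$.
\end{lemma}
\begin{proof}
Let $V$ be any $2\eta$-lump, with minimizer $p$, and let $z\in V$. Comparing $pe_i$ with $\nabla((x_i-z_i)p)$, we get $\sum_i\|\Pi(pe_i)\|^2\ge(1-2\eta)n$. By \eqref{sumrule} and \eqref{gap}, $\sum_i\|\Pi_+(pe_i)\|^2\le1/t\le n/2+1$. Therefore, if $(\Phi_j)$ is an orthonormal basis of $E$,
\[
\int_V\sum_j|\Phi_j|^2\ge\sum_i\|\Pi_-(pe_i)\|^2\ge1 .
\]
It follows that there are at most $N$ disjoint $2\eta$-lumps, and that, for each $n$, their diameters are bounded away from zero.

Choose an $\eta$-lump $V\subseteq V_0$ whose diameter $R$ is less than twice the infimum of the diameters of such lumps. Set $\mu:=n/(R\log n)^2$. Let $p$ be a minimizer for $V$, and let $\E$ refer to $p^2dx$. Suppose that some Lipschitz function $g$ satisfies $\E|\nabla g|^2<\mu\Var g$. Subtracting a constant, we may assume that $\E g_+^2=\E g_-^2$, and both are then at least $\frac12\Var g$. By \eqref{ims}, the disjoint sets $V_\pm:=V\cap\{\pm g>0\}$ satisfy $\Lambda(V_\pm)\le\Lambda(V)+2\mu$. We replace $V$ by the one of $V_\pm$ in which the maximal number of disjoint $2\eta$-lumps is smaller, and we repeat. Each step reduces this number by a factor of at least two. During the first $1+\log_2N\le C\log n$ steps we still have $\Lambda(V)\le2\eta n/R^2$, so the number remains positive. Hence the procedure stops. At the end,
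\[
\|\nabla p\|^2\le2\eta n/R^2,\qquad\Var g\le\mu^{-1}\E|\nabla g|^2\quad\text{for all Lipschitz }g .
\]

We place the origin at $\E x$. Then $r\le R$ on $V$, which gives the bound on $r\nabla p$. We claim that $\E r>R/100$. Otherwise, $g:=(1-10r/R)_+$ satisfies $\E g^2\ge0.81$. By \eqref{ims}, $\Lambda(V\cap\{r<R/10\})\le(2\eta n+124)/R^2$. This set is then an $\eta$-lump of diameter at most $R/5$, contrary to the choice of $R$.

By \eqref{Lp}, the functions $x\cdot e$ and $r-\E r$ have norm $\lesssim Rn^{-1/2}$ in every $L^\beta(p^2dx)$. In particular, the probability of $\{r<R/200\}$ is smaller than any fixed power of $1/n$. Thus $p$ is spread.
\end{proof}

\subsection{There are no two disjoint lumps}

\begin{lemma}\label{lem:count}
Let $p$ be as in Lemma \ref{lem:lump}, and let $k:=\ell-1$. Then
\[
\|G'_k-\gamma_kI\|_{\tr}\le C\sqrt\eta\,\gamma_kd_k,\qquad\sum_{Y\in H_k}\|\Pi_-F_Y\|^2\ge(1-C\sqrt\eta)\gamma_kd_k .
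\]
\end{lemma}
\begin{proof}
\emph{Step 1: the defect is small.} For $Y\in H_j$ we have $F_Y-\nabla(rpY)=(j-1)pY\theta-rY\nabla p$. Hence
\begin{equation}\label{neargrad}
\sum_{Y\in H_j}\|F_Y-\nabla(rpY)\|^2\le C\eta nd_j .
\end{equation}
By \eqref{linalg} and Lemma \ref{lem:gram}, $\sum_{Y\in H_\ell}\|\Pi_-F_Y\|^2\lesssim n^{\ell+1/2}$. Therefore
\begin{equation}\label{top}
\sum_{Y\in H_\ell}\|F_Y-\Pi_+F_Y\|^2\le C\eta nd_\ell .
\end{equation}
Then \eqref{gap} gives $\sum_{Y\in H_\ell}\cS(F_Y)\ge(1-C\eta)\ell^2d_\ell$, and Lemma \ref{lem:av} yields $D[f]\le C\eta$.

\emph{Step 2: the Gram matrices.} For $Y\in H_\ell$ and $u\in H^1(\Omega)$, set
\[
B_Y(u):=\int p\,(\nabla_\Sp Y\cdot\nabla u-c_\ell Yu/r).
\]
If $u=r^{-\kappa}v\in\cD$, then $B_Y(u)=-\langle\nabla_\Sp f\cdot\nabla_\Sp Y,v\rangle$. By Lemma \ref{lem:av}, $\sum_Y\|B_Y\|^2_{\cD'}\le C\eta d_\ell$. On the other hand, $\cL G_\ell=M+M^\intercal$, where
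\[
M_{YY'}:=B_Y(rpY')-\int pY'\,r\nabla p\cdot\nabla_\Sp Y .
\]
We split $rpY'=v_{Y'}+w_{Y'}$ as in \eqref{ext}, so that $\sum_{Y'}\|\nabla v_{Y'}\|^2_{\R^n}\le Cn^2d_\ell$. The matrix $(B_Y(w_{Y'}))$ has rank at most $N+1$. By \eqref{linalg} and \eqref{add}, the rest of $M$ has trace norm at most $C\sqrt\eta\,nd_\ell$. Projecting onto the range of the low-rank part of $\cL G_\ell$ and onto its orthogonal complement, we obtain
\[
\|\cL G_\ell\|_{\tr}\le C\sqrt\eta\,nd_\ell+\sqrt{2N+2}\,\|\cL G_\ell\|_\HS\le C\sqrt\eta\,nd_\ell .
\]
By Lemma \ref{lem:gram}, $\|G_\ell-I\|_{\tr}\le C\sqrt\eta\,d_\ell$.

To pass to degree $k$, we write $YY'=\sum_i(\theta_iY)(\theta_iY')$. The function $\sum_{Y,i}(\theta_iY-Y_i^+)^2$ is constant on $\Sp$, and it is at most $Cd_k/n$ by \eqref{ladder}. Thus, up to an error of trace norm $Cd_kn^{-1/2}$, the form $G_k-I$ equals $Y\mapsto\sum_i(G_\ell-I)(Y_i^+)$. We apply \eqref{schur} to the positive and negative parts of $G_\ell-I$, and we get $\|G_k-I\|_{\tr}\le C\sqrt\eta\,d_k$. The first assertion follows from Lemma \ref{lem:gram}.

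\emph{Step 3: the fields of degree $k$ are close to $E$.} Since $\nabla_\Sp Y=\sum_i\theta_i\nabla_\Sp(\theta_iY)$, formulas \eqref{add} and \eqref{ladder} give $\sum_{Y\in H_k}\|F_Y-\sum_i\theta_iF_{Y_i^+}\|^2\le Cd_k$. By \eqref{top} and \eqref{schur},
\begin{equation}\label{descend}
\sum_{Y\in H_k}\Bigl\|F_Y-\sum_i\theta_i\Pi_+F_{Y_i^+}\Bigr\|^2\le C\eta nd_k,\qquad\sum_{Y\in H_k}\sum_i\|F_{Y_i^+}\|^2\le\gamma_\ell d_k .
\end{equation}
We work in the direct sum of $d_k$ copies of $L^2(\Omega)^n$, with the unit vector $\mathbf F:=(\gamma_kd_k)^{-1/2}(F_Y)_{Y\in H_k}$. By Lemma \ref{lem:av}, $\cS(\mathbf F)\le(1+o(1))k/n$. Let $\mathbf G:=\mathbf F-\ell^{-1}\Pi_+\mathbf F$ and $z:=\|\Pi_+\mathbf F\|^2$. Then
\[
\langle\mathbf F,\mathbf G\rangle=1-z/\ell,\qquad\cS(\mathbf G)\le\cS(\mathbf F)-(1-k^2/\ell^2)\,tz .
\]
By \eqref{descend}, \eqref{gap}, and Lemma \ref{lem:mult} with $y_i=\theta_i$,
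\[
\langle\mathbf F,\mathbf G\rangle\le\Bigl(\frac{\gamma_\ell}{t\gamma_k}\Bigr)^{1/2}\Bigl(\cS(\mathbf G)^{1/2}+\frac Cn\Bigr)+C\sqrt\eta .
\]
We square this inequality and use $\gamma_\ell/(t\gamma_k)=(1+o(1))n/k$. The result is
\[
1-\frac{2z}{\ell}\le1-\frac{(2\ell-1)z}{k\ell}+C\sqrt\eta .
\]
Since $2\ell-1-2k=1$, we conclude that $z\le C\sqrt\eta$. Finally, $\|\mathbf F-\Pi\mathbf F\|^2\le C\eta$ by \eqref{neargrad}, and the second assertion follows.
\end{proof}

\begin{proposition}\label{prop:two}
If $\eta$ is small enough in terms of $\ell$, then $\Omega$ does not contain two disjoint $\eta$-lumps.
\end{proposition}
\begin{proof}
Suppose that it does, along a subsequence. We apply Lemmas \ref{lem:lump} and \ref{lem:count} to each lump, with its own origin. The two families of fields $F_Y$ of degree $k=\ell-1$ have disjoint supports. Let $X:=\gamma_k^{-1}\sum F_Y\otimes F_Y$, the sum running over both families. The nonzero eigenvalues of $X$ are those of the two matrices $G_k'/\gamma_k$. Hence
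\[
2(1-C\sqrt\eta)d_k\le\tr(\Pi_-X)\le\dim E+\tr(X-1)_+\le N+C\sqrt\eta\,d_k .
\]
Since $N=(1+o(1))d_k$, this is false for small $\eta$.
\end{proof}

\subsection{From lumps to concentration}

We now fix $\eta$ as in Proposition \ref{prop:two}.

\begin{proposition}\label{prop:poin}
Fix $a\in\R$. For every origin, and for every $g\in L^2(\Omega,r^adx)$ which is of class $H^1$ away from the origin,
\begin{equation}\label{poin}
\min_{c\in\R}\int r^a(g-c)^2\le\frac Cn\int r^{a+2}|\nabla g|^2 .
\end{equation}
In particular, $\Omega$ is connected.
\end{proposition}
\begin{proof}
Choose $c$ such that $(g-c)_+$ and $(g-c)_-$ have the same norm in $L^2(r^adx)$. For one of them, say $u$, the set $\{u\ne0\}$ contains no $\eta$-lump. Take a Lipschitz function $\psi$ supported in $[-1,1]$ such that the functions $\psi_j:=\psi(\log r-j)$, $j\in\mathbb Z$, satisfy $\sum_j\psi_j^2=1$. Then $\eta n\|\psi_ju\|^2\le(2e^{j+1})^2\|\nabla(\psi_ju)\|^2$ for every $j$. Multiplying by $e^{aj}$ and summing, we get
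\[
\eta n\int r^au^2\le C\int r^{a+2}|\nabla u|^2+C\int r^au^2 .
\]
The last term is absorbed for large $n$.
\end{proof}

Inequality \eqref{poin}, with weight $1$ and $g=r^{a/2}$, gives $(1-Ca^2/n)\int r^a\le(\int r^{a/2})^2$. Iterating, and using Jensen's inequality for the lower bound, we find
\[
\int r^a=\bigl(1+O(n^{-1})\bigr)\exp\Bigl(a\int\log r\Bigr).
\]
Let $\bar x$ be the barycenter of $\Omega$. We dilate $\Omega$ so that $\int|x-\bar x|^2=1$, and we call an origin \emph{admissible} if its distance from $\bar x$ is $\lesssim n^{-1/2}$. For such an origin, $|\int r^2-1|\lesssim1/n$, and hence $|\int r^a-1|\lesssim1/n$ for every fixed $a$. By \eqref{Lp} and H\"older's inequality, for all fixed $a$ and $\beta$,
\begin{equation}\label{conc}
\|r^a-1\|_{L^\beta}\lesssim n^{-1/2},\qquad\sup_{e\in\Sp}\|r^a\,\theta\cdot e\|_{L^\beta}\lesssim n^{-1/2}.
\end{equation}
Thus every power of $r$ is spread, after multiplication by a factor $1+o(1)$.

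\section{Minimality of the ball}\label{sec:main}

In this section the origin is admissible. We set $f_j:=r^{j+\kappa}\chi_\Omega$, which corresponds to $p=r^{j-1}$, and
\[
D:=D[f_\ell].
\]
By Lemma \ref{lem:av} and the identity $t\gamma_\ell=\ell^2$,
\begin{equation}\label{gain}
\sum_{Y\in H_\ell}q(\nabla h_Y)=-\bigl(\ell(\ell-1)+O(n^{-1})\bigr)d_\ell D\le-d_\ell D .
\end{equation}
Our goal is to prove that $D=0$.

\subsection{Polynomials on $\Omega$}

\begin{lemma}\label{lem:D}
We have $D\lesssim1/n$.
\end{lemma}
\begin{proof}
Let $\E$ refer to the probability measure proportional to $r^{2\ell-2}dx$ on $\Omega$. We claim that $\E Y^2\le C\|Y\|_\Sp^2+R_k(Y)$ on $H_k$, where $R_k$ is a nonnegative form with $\tr R_k\lesssim n^{k-1}$. For $k=0$ we take $R_0=0$. For $k\ge1$, inequality \eqref{poin} gives
\[
\E Y^2\le(\E Y)^2+\frac Cn\sum_i\E\bigl(\partial_ih_Y(\theta)\bigr)^2 .
\]
By \eqref{conc} and \eqref{zonal}, the trace of the form $(\E Y)^2$ is $\lesssim1$ for $k=1$, and $\lesssim n^{k/2}\le n^{k-1}$ for $k\ge2$. The claim follows by induction from \eqref{ladder} and \eqref{schur}.

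Applying the claim to $\partial_ih_Y$, we see that on $H_\ell$ the form $\|\nabla h_Y\|^2$ is at most $Cn\|Y\|^2_\Sp$ plus a nonnegative form of trace $\lesssim n^\ell$. So the sum of its $N$ largest eigenvalues is $\lesssim n^\ell$. Since $q(F)\ge-t\|\Pi_-F\|^2$ on $\cG$, formula \eqref{gain} yields $d_\ell D\le t\sum_Y\|\Pi_-\nabla h_Y\|^2\lesssim n^{\ell-1}$.
\end{proof}

In the next lemma and in Section \ref{sec:end}, $(y_\alpha)$ is as in Lemma \ref{lem:mult} with $m:=10\ell$. Let $u\in H^1(\Omega)$ with $\|\nabla u\|=1$. By \eqref{poin} with $a=-2$, after subtracting a constant from $u$ we have
\begin{equation}\label{norm}
\|u/r\|^2\le C/n,\qquad\sum_\alpha\|\nabla(y_\alpha u)\|^2=1+c_m\|u/r\|^2\le C .
\end{equation}

\begin{lemma}\label{lem:almost}
If $|F|\le r^{\ell-1}$, then $\|\Pi F\|^2\le Cn\,\cS(F)+n^{-2\ell-2}$.
\end{lemma}
\begin{proof}
We estimate $\langle F,\nabla u\rangle$ for $u$ as in \eqref{norm}. We split $y_\alpha u=v_\alpha+w_\alpha$ by \eqref{ext}, so that $u=\sum y_\alpha v_\alpha+\sum y_\alpha w_\alpha$. We have $\sum\|\nabla v_\alpha\|^2_{\R^n}\le Cn$. By Lemma \ref{lem:mult}, the first sum contributes at most $C(n\cS(F))^{1/2}$.

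The second sum contributes $\sum\langle\xi_\alpha,\zeta_\alpha\rangle$, where
\[
\xi_\alpha:=(y_\alpha F,\ F\cdot\nabla_\Sp y_\alpha),\qquad\zeta_\alpha:=(\nabla w_\alpha,\ w_\alpha/r).
\]
The vectors $\zeta_\alpha$ lie in a space of dimension at most $N+1$, and $\sum\|\zeta_\alpha\|^2\le C$ by \eqref{norm} and Hardy's inequality. The Gram matrix of the $\xi_\alpha$ is at most $G'_m/d_m$, computed for $p=r^{\ell-1}$. By \eqref{linalg} and Lemma \ref{lem:gram}, the square of this contribution is $\lesssim n^{(\ell+1-m)/2}$. Since $(\ell+1-m)/2<-2\ell-2$, the proof is complete.
\end{proof}

Let $\mathcal F$ be the set of locally Lipschitz functions $\varphi=\varphi(r)$ with $|\varphi|\le1$ and $|r\varphi'|\le n$. We define
\[
\varepsilon^2:=nD+\sup_{\varphi\in\mathcal F}\sum_b\|\Pi(\varphi r^{\ell-1}\rho_b)\|^2 .
\]
For $\varphi\in\mathcal F$ we have $\|\varphi v\|_1\le C\|v\|_1$, and therefore
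\begin{equation}\label{phiD}
\sum_b\cS(\varphi r^{\ell-1}\rho_b)=\sum_b\|\varphi L_bf_\ell\|_{-1}^2\le CD .
\end{equation}
Lemmas \ref{lem:D} and \ref{lem:almost} now give
\begin{equation}\label{eps}
\varepsilon^2\le CnD+n^{-2\ell}\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:poly}
Let $P=P(\theta)$ be a polynomial of fixed degree, and fix $a$ and $\beta$. Then $\|r^aP\|_{L^\beta}\lesssim\|P\|_\Sp$. If $P$ has mean zero on $\Sp$ and $\varphi\in\mathcal F$, then $|\int\varphi r^aP|\lesssim\varepsilon\|P\|_\Sp$.
\end{lemma}
\begin{proof}
By Minkowski's inequality, the first estimate extends to vector-valued $P$ with the same constant. We may assume that $P\in H_j$, and we argue by induction on $j$. The case $j=0$ follows from \eqref{conc}. For $j\ge1$ we write $P=\sum_bL_bP_b$, with $P_b:=-L_bP/c_j\in H_j$. Then
\[
\int\varphi r^aP=\sum_b\bigl\langle\varphi r^{\ell-1}\rho_b,\ \nabla(r^{a-\ell+2}P_b)\bigr\rangle .
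\]
We have $|\nabla(r^{a-\ell+2}P_b)|\le Cr^{a-\ell+1}|\nabla h_{P_b}(\theta)|$. The polynomials $\nabla h_{P_b}$ have degree $j-1$, and $\sum_b\|\nabla h_{P_b}\|_\Sp^2=(\gamma_j/c_j)\|P\|^2_\Sp$. So the induction hypothesis gives the second estimate.

In particular, $|\int P|\lesssim\|P\|_\Sp$ by \eqref{eps}. By \eqref{poin}, \eqref{Lp}, and the induction hypothesis,
\[
\Bigl\|P-\int P\Bigr\|_{L^\beta}\le Cn^{-1/2}\|\nabla h_P(\theta)\|_{L^\beta}\lesssim\|P\|_\Sp\qquad\text{for }\beta=2,4,8,\dots
\]
H\"older's inequality and \eqref{conc} give the first estimate.
\end{proof}

\begin{lemma}\label{lem:op}
Fix $j\in\mathbb Z$ and $k\ge1$. For $Y\in H_k$,
\[
\Bigl|\int_\cC f_j\nabla_\Sp Y\cdot\nabla_\Sp v\Bigr|\lesssim\|Y\|_\Sp\|v\|_1,\qquad\cS(\nabla h_Y)+t\|\nabla h_Y\|^2\lesssim\|Y\|_\Sp^2 .
\]
\end{lemma}
\begin{proof}
The second estimate follows from the first, from \eqref{pair}, and from Lemma \ref{lem:poly}. To prove the first, let $\|Y\|_\Sp=1$ and define $\omega>0$ on $\Sp$ by $\omega^2:=\sum_{i=0}^kn^{-i}|\nabla^ih_Y|^2$. Then $|\nabla_\Sp\omega|\le\sqrt n\,\omega$, and $\|\omega\|_{L^\beta}\lesssim1$ for every $\beta$ by Lemma \ref{lem:poly}.

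Fix $\delta>0$ and set $\psi:=\min(1,n^\delta/\omega)$. The measure of $\Omega\cap\{\psi<1\}$ is smaller than any fixed power of $1/n$. Together with \eqref{conc}, this gives
\[
\|(f_j-\psi f_\ell)\nabla_\Sp Y\|_0\le\sqrt n\,\|(r^{j-1}-\psi r^{\ell-1})\omega\|\lesssim1 .
\]
Next, set $g_b:=\psi L_bY$. Since $\psi\omega\le n^\delta$ and $|\nabla_\Sp\psi|\le\sqrt n\,\psi$, we have on all of $\Sp$
\[
\sum_bg_b^2\le n^{1+2\delta},\qquad\sum_b|\nabla_\Sp g_b|^2\le Cn^{2+2\delta},\qquad\Bigl|\sum_bL_bg_b\Bigr|\le Cn^{1+\delta}.
\]
Recalling that $\|v\|_0\le\|v\|_1/\kappa$, we obtain
\[
\Bigl|\int_\cC\psi f_\ell\nabla_\Sp Y\cdot\nabla_\Sp v\Bigr|=\Bigl|\sum_b\int_\cC f_\ell\bigl(L_b(g_bv)-vL_bg_b\bigr)\Bigr|\le Cn^\delta\bigl(\sqrt{nD}+1\bigr)\|v\|_1 .
\]
We conclude by Lemma \ref{lem:D}.
\end{proof}

\subsection{Choosing the origin}

A translation changes $D$ without changing the spectrum. The following choice removes this degeneracy.

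\begin{lemma}\label{lem:origin}
There is an admissible origin for which
\begin{equation}\label{center}
\sum_{Y\in H_\ell}q(\nabla\partial_ih_Y,\nabla h_Y)=0\qquad\text{for }i=1,\dots,n .
\end{equation}
\end{lemma}
\begin{proof}
We start with the origin at $\bar x$ and consider the polynomial $\Psi(z):=\sum_{Y\in H_\ell}q(\nabla h_Y(\cdot-z))$. Condition \eqref{center} holds when the origin is moved to a critical point of $\Psi$. It is therefore enough to show that $\Psi(z)\ge\Psi(0)$ implies $|z|\lesssim n^{-1/2}$, for then $\Psi$ has an admissible maximum point.

Set $V_z:=|x-z|^{\ell-2}(x-z)$. Formula \eqref{gain} is valid for every origin. By \eqref{Dform} and Lemma \ref{lem:D}, the inequality $\Psi(z)\ge\Psi(0)$ thus implies $\langle(1-\Gamma)V_z,V_z\rangle\lesssim1/n$. By Lemma \ref{lem:op} with $Y=\sqrt n\,\theta\cdot e$, we have $\cS(e)\lesssim1/n$ for unit vectors $e$. Hence
\[
|\langle V_z,e\rangle|\le|\langle(1-\Gamma)V_z,e\rangle|+|\langle\Gamma V_z,e\rangle|\lesssim n^{-1/2}(1+|z|)^{\ell-1}.
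\]
The same holds with $V_0$ in place of $V_z$. On the other hand, $(V_0-V_z)\cdot z\ge\frac12(|x|^{\ell-2}+|x-z|^{\ell-2})|z|^2$, and the integral of the right-hand side is at least $C^{-1}(1+|z|)^{\ell-2}|z|^2$. It follows that $|z|\lesssim n^{-1/2}(1+|z|)$, as required.
\end{proof}

From now on we use this origin.

\subsection{Interaction with the lower degrees}

For $1\le k\le\ell-1$ and $k\le k'\le\ell$, we consider the matrix $(q(\nabla h_Y,\nabla h_{Y'}))$, with $Y\in H_k$ and $Y'\in H_{k'}$. We denote by $M^{kk'}$ this matrix if $k<k'$, and its trace-free part if $k=k'$.

\begin{proposition}\label{prop:off}
We have $\|M^{kk'}\|_\HS^2\lesssim n^{\ell-2}\varepsilon^2$.
\end{proposition}
\begin{proof}
We write $M$ for $M^{kk'}$, so that
\begin{equation}\label{MM}
\|M\|^2_\HS=\sum_{Y,Y'}M_{YY'}\,\cS(\nabla h_Y,\nabla h_{Y'})-t\sum_{Y,Y'}M_{YY'}\langle\nabla h_Y,\nabla h_{Y'}\rangle .
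\end{equation}
We will show that both sums, the second one with its factor $t$, are $\lesssim n^{(\ell-2)/2}\varepsilon\|M\|_\HS$ in absolute value.

\emph{Step 1: three polynomials.} We define on $\Sp$
\[
P:=\sum M_{YY'}YY',\qquad Q:=\sum M_{YY'}\nabla_\Sp Y\cdot\nabla_\Sp Y',\qquad V:=\sum M_{YY'}Y\nabla_\Sp Y' .
\]
The polynomial $P$ has mean zero, and so does $Q=\frac12(\Delta_\Sp+c_k+c_{k'})P$. We claim that
\begin{equation}\label{PQV}
\|P\|_\Sp+n^{-1}\|Q\|_\Sp+n^{-1/2}\|V\|_\Sp\le Cn^{(\ell-2)/2}\|M\|_\HS .
\end{equation}
Consider the map taking an arbitrary matrix $M$ to the component $P_j$ of $P$ in $H_j$. It commutes with rotations, and it vanishes unless $k+k'-j$ is even. By Schur's lemma and \eqref{zonal}, its squared norm is
\begin{equation}\label{product}
\frac1{d_j}\sum_{Y,Y'}\|(YY')_j\|^2_\Sp=\frac1{d_j}\iint_{\Sp\times\Sp}Z_kZ_{k'}Z_j\le Cn^{(k+k'-j)/2}.
\end{equation}
For $j\ge1$, the exponent exceeds $\ell-2$ only when $(k,k',j)=(\ell-1,\ell,1)$. In that case, \eqref{center} says that the polynomials $V^i:=\sum M_{YY'}Y\partial_ih_{Y'}$ have mean zero on $\Sp$. By \eqref{ladder}, this means that $P_1=0$. The bounds for $P$ and $Q$ follow.

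The components of $V$ are $V^i-k'\theta_iP$. We apply \eqref{product} to $V^i$, with degrees $k$ and $k'-1$. The squared norms of the coefficient matrices add up to $\gamma_{k'}\|M\|^2_\HS$. The exponent exceeds $\ell-2$ only when $(k,k',j)=(\ell-1,\ell,0)$, and we have just seen that this component vanishes. Thus \eqref{PQV} holds.

The last term in \eqref{MM} equals $t\int r^{k+k'-2}(kk'P+Q)$. It satisfies the required bound by Lemma \ref{lem:poly} and \eqref{PQV}.

\emph{Step 2: the potential of $\nabla h_Y$.} We set
\[
W:=k(A+c_k)^{-1}(\kappa_k-\partial_s)f_k,\qquad g:=\Delta_\Sp(A+c_k)^{-1}f_k .
\]
Since $A+c_k=\kappa_k^2-\partial_s^2-\Delta_\Sp$, we have
\begin{equation}\label{Ws}
(\partial_s+\kappa_k)W=kf_k+kg .
\end{equation}
By \eqref{source}, $U[\nabla h_Y]=r^{-\kappa}(YW+z_Y)$, where $Az_Y=\nabla_\Sp Y\cdot\nabla_\Sp(2W-f_k)$.

Let $a:=\ell-k$, so that $r^af_k=f_\ell$. Conjugation by $r^a=e^{as}$ replaces the Fourier variable $\tau$ by $\tau+ia$ in all the multipliers above. These are holomorphic for $|\mathrm{Im}\,\tau|<\kappa$, and $|(\tau+ia)^2+\kappa_j^2|\ge\frac12(\tau^2+\kappa_j^2)$. Comparing multipliers, and using Lemma \ref{lem:av} for the last estimate, we get
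\begin{equation}\label{small}
\|r^a\nabla_\Sp W\|_0^2+\|r^ag\|_0^2\le CD,\qquad\sum_{Y\in H_k}\|r^az_Y\|_1^2\le Cd_kD .
\end{equation}
Let $W_0(s)$ be the mean of $W$ over $\Sp$. The Poincar\'e inequality on the sphere gives $\|r^a(W-W_0)\|_0^2\le CD/n$. By \eqref{Ws}, $W_0=k\int_{-\infty}^se^{-\kappa_k(s-s')}\bar f_k(s')\,ds'$, where the spherical mean $\bar f_k$ of $f_k$ lies between $0$ and $r^{\kappa_k}$. Consequently,
\[
W_0=\frac k{\kappa_k}\,\varphi\,r^{\kappa_k}\qquad\text{with }0\le\varphi\le\tfrac12,\quad|r\varphi'|\le\kappa_k ,
\]
and so $\varphi\in\mathcal F$.

\emph{Step 3: the first sum in \eqref{MM}.} We compute it by \eqref{pair}, with $f=f_{k'}$ and $v=YW+z_Y$. Set $R:=Q-k'(\kappa+\kappa_k)P$. By \eqref{Ws}, the terms $YW$ contribute
\[
\int_\cC f_{k'}\Bigl(kk'f_kP+W_0R+(W-W_0)R+kk'gP+V\cdot\nabla_\Sp W\Bigr).
\]
The first two terms equal $kk'\int r^{k+k'-2}P$ and $(k/\kappa_k)\int\varphi r^{k+k'-2}R$. By Lemma \ref{lem:poly}, they are $\lesssim\varepsilon(\|P\|_\Sp+n^{-1}\|R\|_\Sp)$. In the other three we write $f_{k'}=r^af_{k'-a}$ and use the Cauchy--Schwarz inequality, Step 2, and Lemma \ref{lem:poly}. They are
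\[
\lesssim\sqrt D\,\bigl(n^{-1/2}\|R\|_\Sp+\|P\|_\Sp+\|V\|_\Sp\bigr).
\]
Since $nD\le\varepsilon^2$, all five terms satisfy the required bound by \eqref{PQV}.

Finally, set $\tilde Y:=\sum_{Y'}M_{YY'}Y'$ and $\tilde z_Y:=r^az_Y$. The terms $z_Y$ contribute
\[
\sum_{Y\in H_k}\int_\cC f_{k'-a}\Bigl(k'\tilde Y(\partial_s-\kappa-a)\tilde z_Y+\nabla_\Sp\tilde Y\cdot\nabla_\Sp\tilde z_Y\Bigr).
\]
By Lemmas \ref{lem:poly} and \ref{lem:op} and by \eqref{small}, this is $\lesssim\|M\|_\HS\sqrt{d_kD}\le Cn^{(\ell-2)/2}\varepsilon\|M\|_\HS$, because $k\le\ell-1$.
\end{proof}

\subsection{Back to the eigenvalue}\label{sec:end}

\begin{theorem}\label{main}
For every integer $\ell\ge2$ there exists $n_\ell$ with the following property. If $n\ge n_\ell$ and $\Omega\subseteq\R^n$ is a nonempty bounded open set with Lipschitz boundary, then
\[
\lambda_{d_0+d_1+\dots+d_{\ell-1}}(\Omega)\ge\frac{n-2}{2(2\ell+n-2)},
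\]
and equality holds if and only if $\Omega$ is a ball.
\end{theorem}
\begin{proof}
Balls give equality. If the theorem were false, there would be a sequence of sets as in \eqref{H}, none of which is a ball. We show that this is impossible.

We identify $Y$ with $\nabla h_Y\in\cG$, and we equip the $N$-dimensional space $\cW:=H_1\oplus\dots\oplus H_{\ell-1}$ with the norm $\|\cdot\|_\Sp$. Let $B^2:=\sum_{k,k'}\|M^{kk'}\|^2_\HS$. By Lemma \ref{lem:av} and \eqref{conc}, for $1\le k<\ell$ the mean eigenvalue of $q$ on $H_k$ is at most $-k(\ell-k)+o(1)\le-\frac12$. Hence $\cW$ has a subspace $\cW_0$ of codimension $j\le CB^2$ on which $q\le-\frac14\|\cdot\|^2_\Sp$.

\emph{Step 1: the gain against the loss.} For $Y\in H_\ell$, let $\hat Y\in\cW_0$ be such that $Y+\hat Y$ is $q$-orthogonal to $\cW_0$. Set $\hat q(Y):=q(Y+\hat Y)=q(Y)-q(\hat Y)$. Then $\hat q\ge q$ and, by \eqref{gain},
\[
\tr\hat q\le-d_\ell D+4B^2 .
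\]
Since the negative index of $q$ is at most $N$, the form $\hat q$ has at most $j$ negative eigenvalues. By Lemma \ref{lem:op}, their absolute values are $\lesssim1$. Together with Proposition \ref{prop:off}, this yields
\begin{equation}\label{key}
n^\ell D\lesssim B^2\lesssim n^{\ell-2}\varepsilon^2 .
\end{equation}
We insert \eqref{eps} and absorb the term containing $D$. We find $D\lesssim n^{-2\ell-2}$, and then $B^2\lesssim n^{-\ell-2}$. Thus $j=0$ and $\cW_0=\cW$. It follows that
\begin{equation}\label{pos}
q\ge0\quad\text{on the $q$-orthogonal complement of $\cW$ in $\cG$.}
\end{equation}

\emph{Step 2: removing the error term in \eqref{eps}.} By \eqref{pos}, every $F\in L^2(\Omega)^n$ satisfies
\[
t\|\Pi F\|^2\le\cS(F)+4\sum_{Y\in\cW}q(F,\nabla h_Y)^2 .
\]
By Lemma \ref{lem:op}, $\sum_{Y\in\cW}\cS(F,\nabla h_Y)^2\lesssim\cS(F)$. Hence
\begin{equation}\label{modW}
\|\Pi F\|^2\lesssim n\,\cS(F)+\sum_{Y\in\cW}\langle F,\nabla h_Y\rangle^2 .
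\end{equation}
Now let $F=\nabla u$, with $u$ as in \eqref{norm}. Since $1=\sum_\alpha\langle y_\alpha F,\nabla(y_\alpha u)\rangle$, we have $1\le C\sum_\alpha\|\Pi(y_\alpha F)\|^2$. By \eqref{modW} and Lemma \ref{lem:mult},
\[
1\lesssim n\,\cS(F)+\frac1n+\sum_\alpha\sum_{Y\in\cW}\langle y_\alpha F,\nabla h_Y\rangle^2 .
\]
Set $K:=\sum_{Y\in\cW}|\nabla h_Y|^2\le Cn^\ell(1+r)^{2\ell}$. By the Cauchy--Schwarz inequality on $\Omega\times\Omega$, and by \eqref{zonal} and \eqref{conc}, the double sum is at most
\[
\frac1{d_m}\Bigl(\iint Z_m(\theta\cdot\theta')^2K(x)K(x')\Bigr)^{1/2}\lesssim n^{\ell-m/2}=n^{-4\ell}.
\]
Therefore $1\lesssim n\cS(F)$. Since $\cS(F)=\cS(\Pi F)$, we have proved that $\|\Pi F\|^2\lesssim n\cS(F)$ for every field $F$. By \eqref{phiD}, $\varepsilon^2\lesssim nD$. Then \eqref{key} reads $n^\ell D\lesssim n^{\ell-1}D$, which forces $D=0$.

\emph{Step 3: radial sets.} Since $D=0$, the function $\chi_\Omega$ is radial. As $\Omega$ is connected and Lipschitz, it is either a ball or a shell $\{r_1<r<r_2\}$ with $r_1>0$. Let $Y\in H_\ell\setminus\{0\}$. By rotation invariance and \eqref{gain}, the field $\nabla h_Y$ is $q$-orthogonal to $\cW$ and $q(\nabla h_Y)=0$. By \eqref{pos}, it lies in the kernel of $q$, that is, $\Gamma\nabla h_Y=t\nabla h_Y$. In a shell, however, separation of variables gives
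\[
U[\nabla h_Y]=t\bigl(1-(r_1/r)^{2\ell+n-2}\bigr)h_Y .
\]
So $\Omega$ is a ball, which is a contradiction.
\end{proof}

\section{Comparison with earlier results}\label{sec:comp}

\subsection{Cluster sums}

The $n$-dimensional form of the $1/2$-conjecture proposed in \cite{DLLM} predicts that cluster sums keep their value when the ball is perturbed. By the argument of \cite{MS}, constancy of the $\ell$-th cluster sum would give \eqref{goal} near the ball. This route is not available in general. Colbrook and Sadeghi \cite{CS} prove that $\lambda_1+\dots+\lambda_n\ge(n-2)/2$, and their equality analysis shows that the inequality is strict unless $\Omega$ is an ellipsoid.

Their proof uses \eqref{sumrule} with $p=1$, in the form of a Hashin--Shtrikman bound, and Lemma \ref{lem:av} is a higher-degree version of that identity. The new difficulty for $\ell\ge2$ is that $N$ nontrivial eigenvalues lie above the one to be estimated. A lower bound for a sum of leading eigenvalues could be due entirely to those, and so it does not imply \eqref{goal}.

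\subsection{Other indices and other operators}

The choice of the index within the cluster matters. By \cite{DLLM}, the first variations of a cluster of the ball are the eigenvalues of a trace-free symmetric matrix. The corresponding quadratic form is a nonzero multiple of the integral of the normal velocity against $\Delta_\Sp(Y^2)$, so it does not vanish for all perturbations. Hence the ball is not even a local minimizer of the last eigenvalue of a cluster of positive degree.

For the Dirichlet Laplacian, the counterpart of the case $\ell=2$ is the question whether the ball minimizes the $(n+1)$-th eigenvalue at fixed volume. Its local minimality was proved by Dai and Zhao \cite{DZ}. Among our tools, the localization formula \eqref{ims} is classical in the theory of Schr\"odinger operators, and the halving procedure in Lemma \ref{lem:lump} is modeled on the decomposition of graphs into expanders.

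\section{Consequences}\label{sec:app}

\subsection{One higher eigenvalue determines the ball}

Let $n\ge n_\ell$. By the equality case of Theorem \ref{main}, a bounded Lipschitz open set is a ball as soon as the single number $\lambda_{N+1}(\Omega)$ has the same value as for a ball. No information on $\lambda_1,\dots,\lambda_N$ is required.

\subsection{Poincar\'e's variational problem}

Poincar\'e studied how the energy of a single-layer potential is divided between a body and its exterior (see \cite{KPS}). The fraction contained in $\Omega$ is the Rayleigh quotient of $\frac12-K^*_{\partial\Omega}$. Theorem \ref{main} therefore has the following equivalent form. If $n\ge n_\ell$ and $\Omega$ is not a ball, then there is a space of single-layer potentials, of dimension $d_0+\dots+d_{\ell-1}+1$, whose nonzero elements satisfy
\[
\int_\Omega|\nabla u|^2<\frac{\ell}{\ell+n-2}\int_{\R^n\setminus\overline\Omega}|\nabla u|^2 .
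\]
For a ball, the largest such space has dimension $d_0+\dots+d_{\ell-1}$. In the language of plasmonics, the ball is thus the only body with the least possible number of plasmonic eigenvalues $(\frac12+\lambda)/(\frac12-\lambda)$ above its own eigenvalue $(\ell+n-2)/\ell$, the value $\infty$ being included in the count.

\end{document}
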